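\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remk}{Remark}[section]
\newtheorem{expl}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Universality of Zero-Noise Selection]{Universality of Zero-Noise Selection:\\ Sharp H\"older Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an ODE in $\R^d$ driven by an arbitrary bounded $\beta$-H\"older vector field and compare two of its perturbations: the stochastic gradient recursion with step $h$, and the SDE with noise intensity $\sqrt h$ and the same non-degenerate covariance. We prove that they select the same solutions as $h\to0$ in three regimes: for arbitrary noise with finite moments if $\beta>1/2$; for noise with a regular density if $\beta>1/3$; and for additive noise with a smooth density and vanishing third moments, for instance Gaussian noise, if $\beta>1/4$. Nothing is assumed about the singular set. All three thresholds are sharp: at $\beta=1/2$, $1/3$ and $1/4$ we construct planar gradient fields for which the selections differ. For H\"older fields and non-degenerate noise, this settles the problem, raised by Pilipenko and Proske, of extending the diffusion approximation of stochastic gradient descent to irregular vector fields.
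\end{abstract}

\maketitle

\section{Introduction}

Our question is most easily explained for stochastic gradient descent (SGD). To minimize a loss $F(x)=\E f(x,\xi)$, one draws independent samples $\xi_k$ and iterates
\[
Y_{k+1}=Y_k-h\nabla f(Y_k,\xi_{k+1})
\]
with a small learning rate $h$. It is customary to analyze this recursion by means of the SDE
\begin{equation}\label{eq:SDE}
dX(t)=A(X(t))\,dt+\sqrt h\,\Sigma^{1/2}(X(t))\,dW(t),
\end{equation}
where $A=-\nabla F$ and $\Sigma(x)$ is the covariance of $\nabla f(x,\xi)$. For smooth $f$ the replacement is justified on bounded time intervals in \cite{LTE,HLLL}; see \cite{LW} for unbounded intervals under convexity assumptions. In the introduction of \cite{PP}, Pilipenko and Proske observe that $A$ is often irregular in applications, and they pose the problem of extending the diffusion approximation to this case.

The problem then changes its nature. If $A$ is Lipschitz, both processes tend to the unique solution of
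\begin{equation}\label{eq:ODE}
\dot x=A(x).
\end{equation}
If $A$ is only H\"older continuous, \eqref{eq:ODE} may have many solutions. The limit points of either process are then random solutions, and their law is decided by the vanishing noise. So the diffusion approximation becomes an assertion of \emph{universality}: the selected solutions depend on the noise only through its covariance. This assertion also underlies the zero-noise selection principle itself, in which Brownian motion stands for an unknown microscopic perturbation.

Selection by Brownian noise was first studied by Bafico and Baldi \cite{BB} in dimension one; see also \cite{DF,FMP}. In higher dimensions the limit has been studied under structural assumptions on the singular set. The field is asymptotically radial at an isolated point in \cite{PP}, is a gradient with an isolated singularity in \cite{DM}, and is singular on a hyperplane in \cite{KP}. For homogeneous fields with chaotic angular dynamics, Drivas, Mailybaev and Raibekas \cite{DMR} show that a class of random regularizations has a common limit. For general H\"older fields the zero-noise limit need not exist \cite{CCS,GGS}. A general theorem therefore has to compare the two perturbations without identifying a limit.

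There is also a large literature on Markov chain approximations of a \emph{fixed} diffusion; see \cite{KM}, and \cite{MP,KMe,FM} for H\"older coefficients. These estimates do not apply here, because their constants depend on the ellipticity, which in \eqref{eq:SDE} vanishes together with the step. For additive Gaussian noise, Girsanov's theorem bounds the relative entropy of the two processes by $Ch^{2\beta-1}$, which handles $\beta$-H\"older fields with $\beta>1/2$. We know of no other result for general H\"older fields.

\subsection{Goals of the paper}

We determine exactly for which H\"older exponents universality holds. Let $\nu_x$, $x\in\R^d$, be a Borel family of probability measures on $\R^d$ with mean $A(x)$ and covariance $\Sigma(x)$. Consider the Markov chain
\begin{equation}\label{eq:chain}
Y_{k+1}=Y_k+hG_{k+1},
\end{equation}
where $G_{k+1}$ has the conditional law $\nu_{Y_k}$ given the past. The field $A$ need not be a gradient. By $Y(t)$ we denote the linear interpolation of $Y(kh)=Y_k$. Suppose that $A$ and $\Sigma$ are $\beta$-H\"older, $\Sigma$ is uniformly non-degenerate, and all moments of $\nu_x$ are bounded.

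Our main results, Theorems \ref{thm:main} and \ref{thm:sharp}, say the following for $d\ge2$. The laws of $Y$ and $X$ become indistinguishable in the weak topology as $h\to0$, for every such field and every noise of a given class, \emph{if and only if} $\beta$ satisfies the condition in the table.

\medskip
\begin{center}
\begin{tabular}{l|c|c}
class of noise & condition & spurious drift\\ \hline
arbitrary & $\beta>1/2$ & $h^{\beta}$\\
with a regular density & $\beta>1/3$ & $h^{2\beta/(1+\beta)}$\\
additive, smooth, zero third moments & $\beta>1/4$ & $h^{2\beta}$
\end{tabular}
\end{center}
\medskip

\noindent The last condition is necessary even for standard Gaussian noise.

Let us explain these numbers informally. Small-scale oscillations of $A$ give the chain a systematic drift relative to the diffusion, of the size shown in the last column. It has a different cause in each line: the chain may live on a lattice, skewed noise in a periodic potential produces a current, and sampling in discrete time causes aliasing. A drift much smaller than $\sqrt h$ should be hidden by the noise. A drift of order $\sqrt h$ can be turned into a macroscopic difference by a Peano point. Equating the last column with $\sqrt h$ gives the three thresholds.

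The proof starts from the space-time transformation used in \cite{DF,PP}. The noise competes with the irregularity of $A$ on the time scale $t_*\asymp h^{(1-\beta)/(1+\beta)}$. At an isolated repelling point this competition takes place once, but for a general field it may be repeated $1/t_*$ times. Gronwall's lemma would then lose a factor $e^{C/t_*}$, and simply adding the errors loses $1/t_*$. We show that only $t_*^{-1/2}$ is lost.

That squares of local errors add up is familiar from entropy estimates for Langevin algorithms \cite{MFWB,AC}. In our setting the chain may be singular with respect to the diffusion, and the drift is not Lipschitz. We use instead an energy identity for the law of the chain smoothed by the diffusion, together with a Harnack-type bound for gradients.

In \S\ref{sec:large} we compare the rescaled processes for a large time. In \S\ref{sec:small} we state and prove the main theorems. Two local error estimates are proved in the Appendix.

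\section{Comparison of a Markov chain and a diffusion for a large time}\label{sec:large}

For a measure, $\|\cdot\|$ is the total variation norm. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm. The first assumption below is always in force.

\begin{assum}\label{as:A}
For every $q\ge1$ we have $\sup_x\int|g|^q\nu_x(dg)<\infty$. There are $\beta\in(0,1)$ and $K\ge1$ such that for all $x,x'$
\[
|A(x)-A(x')|+|\Sigma(x)-\Sigma(x')|\le K|x-x'|^\beta,\qquad \Sigma(x)\ge K^{-1}I.
\]
\end{assum}

\begin{assum}\label{as:B}
For all $x,x',u$ we have $\|\nu_x*\delta_u-\nu_x\|\le K|u|$ and $\|\nu_x-\nu_{x'}\|\le K|x-x'|^\beta$.
\end{assum}

\begin{assum}\label{as:C}
The measure $\nu_x$ is the law of $A(x)+\xi$, where $\xi$ is centered, has a density in the Schwartz class, and $\E\,\xi^i\xi^j\xi^k=0$ for all $i,j,k$.
\end{assum}

\begin{expl}
SGD on a finite data set satisfies Assumption \ref{as:A} if the sample gradients are bounded and $\beta$-H\"older and their covariance is uniformly non-degenerate. Assumption \ref{as:B} holds for the law of $A(x)+\xi$ if $\xi$ has a density of bounded variation, so it follows from Assumption \ref{as:C}. It also holds for the Gaussian laws with mean $A(x)$ and covariance $\Sigma(x)$.
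\end{expl}

The coefficients of \eqref{eq:SDE} are bounded and H\"older. Hence \eqref{eq:SDE} has a unique weak solution, and its semigroup gives classical solutions of the Kolmogorov equation \cite{SV,Fr}. Throughout, $h$ is sufficiently small. Constants $C,c>0$ may depend on $d$, on the data in the assumptions and on auxiliary exponents, but never on $h$ or on the starting point.

Set
\begin{equation}\label{eq:scales}
n=\lfloor h^{-2\beta/(1+\beta)}\rfloor,\qquad \tau=1/n,\qquad t_*=nh,\qquad \ell=h\sqrt n,
\end{equation}
and consider $y_k=Y_k/\ell$ and $x_t=X(t_*t)/\ell$. With a new Wiener process,
\[
dx_t=b(x_t)\,dt+\sigma(x_t)\,dW_t,\qquad b(z)=\tau^{-1/2}A(\ell z),\quad a(z)=\Sigma(\ell z),\quad\sigma=a^{1/2}.
\]
One step of $y_k$ takes the time $\tau$. Its increment from the point $z$ has the law $\mu_z$ of $\sqrt\tau G$, $G\sim\nu_{\ell z}$, with mean $\tau b(z)$ and covariance $\tau a(z)$. Since $\ell^\beta\le\sqrt\tau$,
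\begin{equation}\label{eq:coef}
\begin{gathered}
|b|\le C\tau^{-1/2},\qquad |b(z)-b(z')|\le K|z-z'|^\beta,\\
|a(z)-a(z')|+|\sigma(z)-\sigma(z')|\le C\sqrt\tau\,|z-z'|^\beta.
\end{gathered}
\end{equation}
If $x_0=z$, then $\|x_t-z\|_q\le C_q\sqrt\tau$ for $t\le\tau$, and therefore
\begin{equation}\label{eq:step}
\|x_\tau-z-\tau b(z)-\sigma(z)W_\tau\|_q\le C_q\tau^{1+\beta/2}.
\end{equation}

Let $P$ be the transition operator of $y_k$ and $Q_t$ the semigroup of $x_t$. The aim of this section is the following estimate.

\begin{thm}\label{thm:large}
For $M\ge0$ let $D_M=\sup_y\|\delta_yP^MQ_2-\delta_yQ_{M\tau+2}\|$, and let $\ve>0$.
\begin{itemize}
\item[(a)] We have $D_M\le C\sqrt{1+M\tau}\;\tau^{\beta/2}$.
\item[(b)] Under Assumption \ref{as:B}, $D_M\le C\sqrt{1+M\tau}\;\tau^{1/2-\ve}$.
\item[(c)] Under Assumption \ref{as:C}, if $\frac14<\beta\le\frac13$, then $D_M\le C\sqrt{M\tau}\;\tau^{3/4-\ve}+C\tau^{1/12}$.
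\end{itemize}
\end{thm}

We fix $\ve$ and may assume that $\ve\le(1-\beta)/2$. By an \emph{orbit} we mean any solution of $\dot\gamma_t=b(\gamma_t)$; uniqueness is not needed. The drift $b$ is large, but its H\"older seminorm is bounded. We therefore work in a frame moving along an orbit, as in \cite{KrP}.

\begin{lem}\label{lem:orbit}
Let $\gamma$ be an orbit and $t\le2$. Let $z_s$ be either the chain, $z_{k\tau}=y_k$, or an It\^o process with drift $b(z_s)$ and a bounded diffusion coefficient, with non-random $z_0$. Then
\[
\big\|\sup_{s\le t}|z_s-\gamma_s|\big\|_q\le C_q\big(|z_0-\gamma_0|+\sqrt t\,\big),\qquad q\ge1.
\]
\end{lem}

\begin{proof}
Let $D$ be the supremum, and let $M^*$ be the maximum of the modulus of the martingale part of $z$. The orbit moves by at most $C\sqrt\tau$ during one step, so in both cases $D\le|z_0-\gamma_0|+M^*+Ct(1+D^\beta)$. Young's inequality gives $CtD^\beta\le D/2+C't$, and Burkholder's inequality gives $\|M^*\|_q\le C_q\sqrt t$.
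\end{proof}

We use the interior Schauder estimate in the form that needs no regularity in time \cite{Br,Li}. Let $w$ be a classical solution of $\partial_rw+\frac12\hat a:\nabla^2w+\hat b\cdot\nabla w=0$ in $[0,1)\times B_2(0)$. Then $\|w(0,\cdot)\|_{C^{2+\beta}(B_1(0))}\le C\sup|w|$, where $C$ depends only on $d$, $\beta$, the ellipticity of $\hat a$, and the supremum over $r$ of the $C^\beta(B_2(0))$ norms of $\hat a(r,\cdot)$ and $\hat b(r,\cdot)$.

\begin{lem}\label{lem:schauder}
Let $f$ be bounded and continuous, $0<\rho\le1$, $s\ge\rho^2$, $c_0\in\R$, and let $\gamma$ be an orbit from $y$. Then, with all norms taken on $B_\rho(y)$,
\begin{multline*}
\rho\|\nabla Q_sf\|_\infty+\rho^2\|\nabla^2Q_sf\|_\infty+\rho^{2+\beta}[\nabla^2Q_sf]_\beta\\
\le C\sup_{0\le r\le\rho^2,\ |z|\le2\rho}|Q_{s-r}f(\gamma_r+z)-c_0|.
\end{multline*}
In particular, on the whole space,
\begin{equation}\label{eq:smooth}
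\|Q_sf\|_{C^{2+\beta}}\le C\|f\|_\infty\ \ (s\ge1),\qquad \|\nabla^2Q_sf\|_\infty\le Cs^{-1/2}\Lip f\ \ (s\le1).
\end{equation}
\end{lem}

\begin{proof}
The function $w(r,z)=Q_{s-\rho^2r}f(\gamma_{\rho^2r}+\rho z)-c_0$ solves the equation above with $\hat a=a(\gamma_{\rho^2r}+\rho z)$ and $\hat b=\rho\,(b(\gamma_{\rho^2r}+\rho z)-b(\gamma_{\rho^2r}))$. These coefficients have bounded $C^\beta$ norms by \eqref{eq:coef}. For the first bound in \eqref{eq:smooth} take $\rho=1$. For the second take $\rho=\sqrt s$ and $c_0=f(\gamma_s)$, and use Lemma \ref{lem:orbit}.
\end{proof}

The next lemma is the key step. It bounds the derivatives of $Q_1\phi$ near a point by an average of $|\nabla\phi|^2$, which an energy identity can control. Put
\[
N_v(y)=\|\nabla v\|_{C^{1+\beta}(B_\rho(y))},\qquad \Gamma_\phi=\big(Q_1|\nabla\phi|^2\big)^{1/2}.
\]

\begin{lem}\label{lem:harnack}
There is $\rho\in(0,1/2]$, independent of $h$, such that for all $y$ and all $\phi\in C^2_b$
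\[
N_{Q_1\phi}(y)\le C\inf_{B_\rho(y)}\Gamma_\phi+C\tau^{1/2-\ve}\|\phi\|_{C^2}.
\]
If $a$ is constant, the last term can be omitted, and moreover $|\nabla Q_1F|\le C(Q_1F^2)^{1/2}$ for all bounded continuous $F$.
\end{lem}

\begin{proof}
Let $\|\phi\|_{C^2}=1$. Choose $\alpha>1$ with $\alpha^2\le2$ and $1/(2\alpha^2)\ge1/2-\ve$. Let $\gamma$ be an orbit from $y$. For $r\le\rho^2$ and $|z|\le2\rho$, let $\mathsf q_{r,z}=\delta_{\gamma_r+z}Q_{1-r}$.

Consider the Gaussian process
\[
\bar x_t=\gamma_t+z+\int_r^t\sigma(\gamma_s)\,dW_s,\qquad t\in[r,1],
\]
and let $\mathsf g_{r,z}$ be the law of $\bar x_1$. The Girsanov transformation with the integrand $\sigma(\gamma_t)^{-1}(b(\bar x_t)-b(\gamma_t))$ turns $\bar x$ into a solution of $d\bar x_t=b(\bar x_t)dt+\sigma(\gamma_t)dW_t$. Let $\bar{\mathsf q}_{r,z}$ be the new law of $\bar x_1$.

The square of the integrand is at most $C\sup_t|\bar x_t-\gamma_t|^{2\beta}$, which has all exponential moments because $\beta<1$. So the Girsanov density has bounded moments of all positive and negative orders. By Jensen's inequality the same holds for $d\bar{\mathsf q}_{r,z}/d\mathsf g_{r,z}$. The Gaussian laws $\mathsf g_{r,z}$ and $\mathsf g:=\mathsf g_{0,0}$ are uniformly non-degenerate, and their means and covariances differ by $O(\rho)$. Hence we can fix $\rho$ so small that $D=d\bar{\mathsf q}_{r,z}/d\mathsf g$ satisfies $\int(D^q+D^{-q})\,d\mathsf g\le C$ with $q=\alpha/(\alpha-1)$. H\"older's inequality now gives, for every $F$ and all admissible $r,z,z'$,
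\begin{equation}\label{eq:holder}
\|F\|_{L^1(\bar{\mathsf q}_{r,z})}\le C\|F\|_{L^\alpha(\mathsf g)},\qquad
\|F\|_{L^\alpha(\mathsf g)}\le C\|F\|_{L^{\alpha^2}(\bar{\mathsf q}_{0,z'})}.
\end{equation}

For bounded Lipschitz $F$, apply It\^o's formula to $Q_{1-t}F(\bar x_t)$ under the new measure. By \eqref{eq:coef}, \eqref{eq:smooth} and Lemma \ref{lem:orbit},
\begin{equation}\label{eq:freeze}
\begin{aligned}
|\bar{\mathsf q}_{r,z}(F)-\mathsf q_{r,z}(F)|
&=\frac12\Big|\E\int_r^1(a(\gamma_t)-a(\bar x_t)):\nabla^2Q_{1-t}F(\bar x_t)\,dt\Big|\\
&\le C\sqrt\tau\,\Lip F.
\end{aligned}
\end{equation}

Let $c_0=\mathsf g(\phi)$. The Gaussian Poincar\'e inequality \cite{Pi} states that $\|\phi-c_0\|_{L^\alpha(\mathsf g)}\le C\|\nabla\phi\|_{L^\alpha(\mathsf g)}$. Combine it with \eqref{eq:holder}, and use \eqref{eq:freeze} for the Lipschitz functions $\phi$ and $|\nabla\phi|^{\alpha^2}$. We get
\begin{align*}
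|\mathsf q_{r,z}(\phi)-c_0|&\le C\sqrt\tau+C\big(\mathsf q_{0,z'}(|\nabla\phi|^{\alpha^2})+C\sqrt\tau\big)^{1/\alpha^2}\\
&\le C\,\Gamma_\phi(y+z')+C\tau^{1/2-\ve}.
\end{align*}
Lemma \ref{lem:schauder} gives the first claim.

If $a$ is constant, then $\bar{\mathsf q}=\mathsf q$ and \eqref{eq:freeze} is not needed. In this case \eqref{eq:holder} also gives $|\mathsf q_{r,z}(F)|\le C(Q_1F^2(y))^{1/2}$, and we apply Lemma \ref{lem:schauder} with $c_0=0$.
\end{proof}

We keep this $\rho$ and turn to the error of one step. Put
\[
m_0=\lfloor\tau^{\ve-1}\rfloor,\qquad \omega_m=\tau^{-\ve}+((m+1)\tau)^{-1/2}.
\]
In case (c) the leading error of the Euler step has to be removed by a corrector. Let $\bar b$ be a mollification of $b$ at the large scale $\tau^{-1/2}$, so that
\begin{equation}\label{eq:bbar}
|b-\bar b|\le C\tau^{-\beta/2},\qquad|\nabla\bar b|+|\nabla^2\bar b|\le C\tau^{(1-\beta)/2},
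\end{equation}
and define
\[
\Theta v=v+\tfrac\tau2\,(b-\bar b)\cdot\nabla v.
\]

\begin{lem}\label{lem:local}
Let $v=Q_sf$, where $s\ge1$ and $f$ is continuous with $|f|\le1$. Let $\gamma$ be an orbit from $y$. In the respective cases of Theorem \ref{thm:large}:
\begin{itemize}
\item[(a)] $|(P-Q_\tau)v(y)|\le C\tau^{1+\beta/2}N_v(y)+C\tau^3$;
\item[(b)] $|P^m(P-Q_\tau)v(y)|\le C\tau^{3/2}\omega_mN_v(\gamma_{m\tau})+C\tau^3$ for $0\le m\le m_0$;
\item[(c)] $|P^{m_0}(P\Theta-\Theta Q_\tau)v(y)|\le C\tau^{3/2+\beta-\ve}N_v(\gamma_{m_0\tau})+C\tau^3$, and also $|(P\Theta-\Theta Q_\tau)v|\le C\tau^{13/12}$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of (a)]
Expand $v(y+u)$ to second order in $u$. By \eqref{eq:smooth} the remainder is at most $C|u|^{2+\beta}(N_v(y)+1_{|u|\ge\rho})$. Both increments are $O(\sqrt\tau)$ in every $L^q$. By \eqref{eq:step}, their first and second moments differ by $O(\tau^{1+\beta/2})$.
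\end{proof}

Parts (b) and (c) exploit the regularity of the law of $y_m$. They are proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Fix $y$ and a continuous $f$ with $|f|\le1$. For $0\le k\le M$ set
\[
u_k=Q_{1+(M-k)\tau}f,\qquad \pi_k(\phi)=P^kQ_1\phi(y),
\]
and for $k<M$ set
\[
e_k(\phi)=\pi_{k+1}(\phi)-\pi_k(Q_\tau\phi),\quad F_k=Q_\tau u_{k+1}^2-u_k^2,\quad s_k^2=\pi_k(|\nabla u_{k+1}|^2).
\]
Let $S^2=\tau\sum_ks_k^2$. By \eqref{eq:smooth} the functions $u_k$ and $u_k^2$ are bounded in $C^2$. Since $u_k=Q_\tau u_{k+1}$, telescoping gives
\begin{align}
\pi_M(u_M)-\pi_0(u_0)&=\sum_ke_k(u_{k+1}),\label{eq:tel1}\\
\pi_M(u_M^2)-\pi_0(u_0^2)&=\sum_ke_k(u_{k+1}^2)+\sum_k\pi_k(F_k).\label{eq:tel2}
\end{align}
The left side of \eqref{eq:tel1} is $P^MQ_2f(y)-Q_{M\tau+2}f(y)$, the quantity we have to estimate. The energy identity \eqref{eq:tel2} will bound $S$.

The number $F_k(z)$ is the variance of $u_{k+1}(x_\tau)$ given $x_0=z$. A first order Taylor expansion, \eqref{eq:step} and ellipticity give $0\le F_k\le C\tau$ and
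\begin{equation}\label{eq:var}
F_k(z)\ge c\tau|\nabla u_{k+1}(z)|^2-C\tau^2N_{u_{k+1}}(z)^2-C\tau^4.
\end{equation}

\emph{Cases (a) and (b).} Here $e_k(\phi)=P^k(P-Q_\tau)Q_1\phi(y)$. Let $\phi$ be $u_{k+1}$ or $u_{k+1}^2$, so that $|\nabla\phi|\le2|\nabla u_{k+1}|$. Let $\gamma$ be an orbit from a point $z$, and let $m\le m_0$. By Lemma \ref{lem:orbit}, the chain started from $z$ is in $B_\rho(\gamma_{m\tau})$ after $m$ steps with probability at least $1/2$. So Lemma \ref{lem:harnack} yields
\begin{equation}\label{eq:NG}
N_{Q_1\phi}(\gamma_{m\tau})\le CP^m\Gamma_\phi(z)+C\tau^{1/2-\ve}.
\end{equation}
Insert this into Lemma \ref{lem:local}, with $m=0$ in case (a) and $m=\min(k,m_0)$ in case (b), and apply $P^{k-m}$. In case (b) note that $\omega_m\le2\omega_k$. By Jensen's inequality $P^k\Gamma_\phi(y)\le2s_k$. Hence
\begin{equation}\label{eq:ek}
|e_k(\phi)|\le C\tau\lambda_k(s_k+\lambda_k),
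\end{equation}
where $\lambda_k=\tau^{\beta/2}$ in case (a) and $\lambda_k=\sqrt\tau\,\omega_k$ in case (b). We used that $\lambda_k\ge\tau^{1/2-\ve}$.

Let $\Lambda^2=\tau\sum_k\lambda_k^2$. By the Cauchy--Schwarz inequality, both sums of the $e_k$ are at most $C\Lambda(S+\Lambda)$ in modulus. By \eqref{eq:var}, $\sum_k\pi_k(F_k)\ge cS^2-C\Lambda^2$. So \eqref{eq:tel2} gives
\[
cS^2\le1+C\Lambda(S+\Lambda),
\]
that is, $S\le C(1+\Lambda)$. Now \eqref{eq:tel1} gives $D_M\le C\Lambda(1+\Lambda)$. As $D_M\le2$, it follows that $D_M\le C\Lambda$.

In case (a), $\Lambda^2=M\tau\cdot\tau^\beta$. In case (b), $\Lambda^2\le C(1+M\tau)\tau^{1-2\ve}$, because $\sum_{k<M}(k+1)^{-1}\le1+\log n+M\tau$.

\emph{Case (c).} Put $\lambda_k=\tau^{3/4-\ve}$ and define $\Lambda$ as before. The identities \eqref{eq:tel1} and \eqref{eq:tel2} remain true with $\pi_k$ and $e_k$ replaced by
\[
\tilde\pi_k(\phi)=P^k\Theta Q_1\phi(y),\qquad\tilde e_k(\phi)=P^k(P\Theta-\Theta Q_\tau)Q_1\phi(y).
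\]
By \eqref{eq:bbar}, their left sides change by $O(\tau^{1-\beta/2})$. Since $a$ is constant, \eqref{eq:NG} holds without its last term. So Lemma \ref{lem:local}(c) gives \eqref{eq:ek} for $\tilde e_k$ when $k\ge m_0$. The terms with $k<m_0$ contribute at most $C\tau^{1/12}$ in total.

It remains to bound $\sum_k\tilde\pi_k(F_k)$ from below. The last assertion of Lemma \ref{lem:harnack} and the bound $0\le F_k\le C\tau$ give
\[
|\tilde\pi_k(F_k)-\pi_k(F_k)|\le C\tau^{1-\beta/2}(\tau\pi_k(F_k))^{1/2}\le\tfrac12\pi_k(F_k)+C\tau^{3-\beta}.
\]
For $k+n<M$ we have $u_{k+1}=Q_1u_{k+1+n}$. With $\Psi=|\nabla u_{k+1+n}|^2$, Lemma \ref{lem:harnack} gives $N_{u_{k+1}}^2\le CQ_1\Psi$. By Lemma \ref{lem:local}(b) and \eqref{eq:smooth},
\[
\|(P^n-Q_1)Q_1\Psi\|_\infty\le\sum_{m<n}\|P^m(P-Q_\tau)Q_{2-(m+1)\tau}\Psi\|_\infty\le C\tau^{1/2-\ve}.
\]
Hence $\pi_k(N^2_{u_{k+1}})\le Cs_{k+n}^2+C\tau^{1/2-\ve}$. For the last $n$ indices we simply use $N_{u_{k+1}}\le C$. Then \eqref{eq:var} yields
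\[
\sum_k\tilde\pi_k(F_k)\ge(c-C\tau)S^2-C\tau-C\Lambda^2.
\]
As before, we obtain $S\le C(1+\Lambda)$ and then $D_M\le C\Lambda+C\tau^{1/12}$.
\end{proof}

\section{Universality of small-noise selection}\label{sec:small}

Let $X$ and $Y$ be given by \eqref{eq:SDE} and \eqref{eq:chain}, with the same starting point. Denote
\[
\mathrm d_T(Y,X)=\sup_F|\E F(Y)-\E F(X)|,
\]
where $F$ runs over the functions on $C([0,T],\R^d)$ with $|F|\le1$ and $\Lip F\le1$. This distance metrizes weak convergence.

\begin{thm}\label{thm:main}
Suppose that Assumption \ref{as:A} and one of the following conditions hold:
\begin{itemize}
\item[(i)] $\beta>1/2$;
\item[(ii)] $\beta>1/3$ and Assumption \ref{as:B};
\item[(iii)] $\beta>1/4$ and Assumption \ref{as:C}.
\end{itemize}
Then there are $\kappa,\kappa'>0$ such that for every $T$, uniformly in the starting point,
\begin{gather}
|\E f(Y_k)-\E f(X(kh))|\le C_T(\|f\|_\infty+\Lip f)\,h^\kappa,\qquad kh\le T,\label{eq:marginal}\\
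\mathrm d_T(Y,X)\le C_Th^{\kappa'}.\label{eq:path}
\end{gather}
One can take $\kappa=\beta-\frac12$ in case (i), and any $\kappa<\frac{3\beta-1}{2+2\beta}$ in case (ii).

In particular, along any sequence $h\to0$, the process $Y$ converges in law if and only if $X$ does, and the limits coincide.
\end{thm}

\begin{expl}
Let $A$ be a bounded $\beta$-H\"older field satisfying the hypotheses of \cite[Theorem 3.1]{PP} for Brownian noise, and let $\Sigma=I$. In each of the cases (i)--(iii), the recursion started at $0$ converges in law to the solution which leaves $0$ at once, in the random direction found in \cite{PP}. Any other statement about Brownian zero-noise limit laws for a field covered by Theorem \ref{thm:main}, including non-existence of the limit, passes to the recursion in the same way.
\end{expl}

The next theorem shows that none of the thresholds can be lowered, or even attained. Upper indices denote coordinates, and
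\[
h_j=2^{-12^j},\qquad\text{so that}\quad h_{j+1}=h_j^{12}.
\]

\begin{thm}\label{thm:sharp}
Let $d=2$. For each $\beta\in\{\frac12,\frac13,\frac14\}$ there are a bounded $\beta$-H\"older gradient field $A=\nabla V$, a time $T$, and a centered random vector $\xi$ with covariance $I$, with the following property. If $\nu_x$ is the law of $A(x)+\xi$ and $X(0)=Y(0)=0$, then for $h=h_j$ and all large $j$:
\begin{itemize}
\item[(i)] if $\beta=\frac12$, then $\xi$ is uniform on $\{-1,1\}^2$, and
\[
\Pb(X^1(T)\ge\tfrac1{16})\ge0.9,\qquad \Pb(Y^1(T)>0)\le0.6;
\]
\item[(ii)] if $\beta=\frac13$, then $\xi$ has a smooth compactly supported density, and
\[
\Pb(Y^1(T)\ge\tfrac1{16})\ge0.9,\qquad \Pb(X^1(T)>0)\le0.5;
\]
\item[(iii)] if $\beta=\frac14$, then $\xi$ is standard Gaussian, and
\[
\Pb(Y^1(T)\ge\tfrac1{16})\ge0.9,\qquad \Pb(X^1(T)\le-\tfrac1{16})\ge0.9.
\]
\end{itemize}
\end{thm}

\begin{remk}
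These chains are instances of SGD, with $f(x,\xi)=-V(x)-\xi\cdot x$. A bounded $\beta$-H\"older field is H\"older of every smaller order, and we may add free coordinates. So the examples cover all exponents up to the thresholds and all $d\ge2$. We make no claim of sharpness for $d=1$.
\end{remk}

Theorem \ref{thm:main} follows by returning to the original scale in Theorem \ref{thm:large}. For Theorem \ref{thm:sharp} we first build a potential which amplifies a displacement of order $\sqrt h$. Then we produce such a displacement in three different ways.

\subsection{Proof of Theorem \ref{thm:main}}

In case (iii) we may assume $\beta\le1/3$, since otherwise (ii) applies. By \eqref{eq:scales}, $M\tau=Mh/t_*$ and $t_*\asymp\tau^{(1-\beta)/(2\beta)}$. Hence, for $Mh\le T+1$,
\[
\sqrt{1+M\tau}\;\tau^\theta\le C_T\,\tau^{\theta-\frac{1-\beta}{4\beta}}.
\]
For $\theta=\frac\beta2,\frac12,\frac34$ the last exponent is positive exactly when $\beta>\frac12,\frac13,\frac14$, respectively. Since $\tau\asymp h^{2\beta/(1+\beta)}$, Theorem \ref{thm:large} with a small $\ve$ gives
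\begin{equation}\label{eq:DM}
D_M\le C_Th^\kappa,\qquad Mh\le T+1,
\end{equation}
with $\kappa\in(0,\frac12)$ as in the statement. Note that $\ell\le\sqrt h\le h^\kappa$.

By Lemma \ref{lem:orbit}, during a time $2t_*$ both processes stay within mean distance $C\ell$ of one and the same solution of \eqref{eq:ODE}. This proves \eqref{eq:marginal} for $k\le2n$. For larger $k$ it lets us replace the last $2n$ steps of the chain by the diffusion, at the cost $C\ell\Lip f$. Then \eqref{eq:DM} with $M=k-2n$ gives \eqref{eq:marginal}.

To prove \eqref{eq:path}, let $\kappa'=\min(\frac\kappa2,\frac{1-\beta}{1+\beta})$. Let $\Delta$ be the least multiple of $h$ with $\Delta\ge2h^{\kappa'}$; then $\Delta\ge2t_*$. Put $t_i=i\Delta$, $s_i=(t_i-2t_*)^+$ and $r=\lceil T/\Delta\rceil$. Both processes have a bounded drift and a martingale part of size $O(\sqrt h)$. So, at the cost $C_T\Delta$, we may replace each path by its linear interpolation at $t_0,\dots,t_r$. Then $F$ becomes a bounded Lipschitz function of these $r+1$ values.

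Let $Z_i$ follow the chain up to the time $s_i$ and the diffusion afterwards. Then $Z_0=X$, and $Z_{r+1}$ agrees with $Y$ at $t_0,\dots,t_r$. To compare $Z_i$ with $Z_{i+1}$, condition on their common past up to $s_i$, which determines the values at $t_0,\dots,t_{i-1}$. For both processes the value at $t_i$ can be replaced by the same non-random point, at the cost $C\ell$. For $i<r$, what is left is a bounded function of the values at $t_{i+1},\dots,t_r$. After $t_{i+1}$ both processes follow the diffusion, and their conditional laws at $t_{i+1}$ differ by at most $C_Th^\kappa$ in total variation, by \eqref{eq:DM}. Summing over $i$, we obtain
\[
\mathrm d_T(Y,X)\le C_T(\Delta+h^\kappa/\Delta)\le C_Th^{\kappa'}.
\]
Theorem \ref{thm:main} is proved.

\subsection{Proof of Theorem \ref{thm:sharp}. First steps}

The second coordinate will serve as a clock. Let $L$ be a large integer, $t_1=L+\frac32$ and $T=L+5$. Fix a smooth non-decreasing function $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. Let $H$ be the even function with $H(0)=0$ and
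\[
H'(u)=\min\{u^\beta,\,1,\,(11-u)^+\},\qquad u\ge0.
\]
Put $\varphi(u)=1-\psi(u-L)$ and
\[
V(x)=x^2+\varphi(x^2)R(x)+\psi(x^2-L-2)H(x^1),\qquad x=(x^1,x^2).
\]
The function $R\in C_b^{1+\beta}(\R^2)$ will be chosen so that, for $h=h_j$ and large $j$,
\begin{equation}\label{eq:strip}
|R|+|\nabla R|\le Ch^{1/4}\quad\text{in the strip }|x^1|\le h^{1/8}.
\end{equation}
The field $\nabla V$ is bounded and $\beta$-H\"older.

Let $Z$ be $X$ or $Y$, and put $\zeta=Z^1(t_1)/\sqrt h$. Let $t_e$ be the first time (for the chain, the first grid time) at which $|Z^1(t)|\ge h^{1/8}$ or $|Z^2(t)-t|\ge1/4$. All limits are taken as $j\to\infty$ with $L$ fixed.

\begin{lem}\label{lem:amp}
We have $\Pb(t_e\le t_1)\to0$ and
\[
\Pb(\pm Z^1(T)\ge\tfrac1{16})\ge\Pb(\pm\zeta\ge21)-0.01-o(1).
\]
\end{lem}

\begin{proof}
Before $t_e\wedge t_1$ the term with $H$ vanishes, so $\nabla V=(0,1)+O(h^{1/4})$ by \eqref{eq:strip}. The noise is of order $\sqrt h$. This gives the first claim.

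By Kolmogorov's inequality, with probability at least $0.99-o(1)$, the noise accumulated after $t_1$ stays below $20\sqrt h$ in modulus in the first coordinate and below $1/8$ in the second, up to the time $T$. Suppose that this happens, that $t_e>t_1$, and that $\zeta\ge21$. Let $J(t)$ be $\sqrt h$ plus the drift accumulated by $Z^1$ on $[t_1,t]$.

Where $x^1\ge0$ and $x^2\ge L+1$, we have $0\le\partial_1V\le1$ and $\partial_2V\ge1$. As long as $Z$ remains in this region,
\[
\sqrt h\le J(t)\le Z^1(t)\le10,\qquad Z^2(t)\ge t-\tfrac38>L+1.
\]
So $Z$ remains there up to the time $T$. For $t\ge L+4$ the drift of $Z^1$ is $\min(Z^1,1)^\beta$, and therefore $\dot J\ge\frac12\min(J,1)^\beta$. The factor $\frac12$ accounts for the discrete time, since $J$ changes by at most $h\le J/2$ in one step. Hence $J(T)\ge(\frac{1-\beta}2)^{1/(1-\beta)}\ge\frac1{16}$. The negative sign is treated in the same way.
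\end{proof}

We say that $Z$ is \emph{pushed} to the side $\pm$ if, on the event $\{t_e>t_1\}$,
\[
\pm\zeta\ge c(L-1)+\mathcal M+o(1),\qquad\E\mathcal M^2\le CL.
\]
Here $c>0$ and $C$ do not depend on $L$ and $j$, and $o(1)$ tends to $0$ in probability. In this case Chebyshev's inequality and Lemma \ref{lem:amp} give $\Pb(\pm Z^1(T)\ge\frac1{16})\ge0.9$, provided that $L$, and then $j$, is large.

\subsection{End of the proof of Theorem \ref{thm:sharp}}

We use widely separated scales, as in \cite{CCS,GGS}, and the correctors of periodic homogenization \cite{BLP}. Fix a smooth, even, $1$-periodic function $U\ge0$ which vanishes on $[-\frac14,\frac14]$ and has mean $1$.

If $g$ is smooth and periodic and $\ell_i$ decreases at least geometrically, then $\sum_i\ell_i^\beta g(x/\ell_i)$ is bounded and $\beta$-H\"older, because $\sum_i\ell_i^\beta\min(1,r/\ell_i)\le Cr^\beta$. This gives the regularity of each $R$ below. For $h=h_j$, the terms with $i<j$ will vanish in the strip, since $h^{1/8}\le h_{j-1}/4$. The terms with $i>j$ will be $O(h^3)$ together with their gradients. This gives \eqref{eq:strip}. All computations below are made up to the time $t_e\wedge t_1$.

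\medskip
\emph{Case (i): a lattice.} Let $R$ depend on $x^1$ only, with $R(0)=0$ and
\[
R'(u)=(1-\psi(|u|-1))\sum_i\sqrt{h_i}\,U(u/h_i).
\]
In the strip, $R'$ vanishes on $h\mathbb Z$, because $h/h_i$ is an integer for $i\ge j$. So $Y^1_k/h$ is a simple random walk, and $\zeta$ converges in law to $N(0,t_1)$. For large $L$, Lemma \ref{lem:amp} gives $\Pb(Y^1(T)\le-\frac1{16})\ge0.4$.

For the diffusion, we use that $\sqrt h\,U(u/h)\le R'(u)\le C\sqrt h$ in the strip. On $\{t_e>t_1\}$ this gives
\[
\zeta\ge W^1(t_1)+\int_0^{L-1}U(X^1(t)/h)\,dt.
\]
Let $g$ be periodic with $g''=2(U-1)$. By It\^o's formula,
\[
(U(X^1/h)-1)\,dt=d\big[hg(X^1/h)\big]-g'(X^1/h)\,dX^1.
\]
The integral of the right side tends to $0$ in probability. So $X$ is pushed to the side $+$.

\medskip
\emph{Case (ii): skewness.} Let $R(x)=\sum_ih_iU(x^1/h_i^{3/4})$. Let $\xi^1,\xi^2$ be independent, with a smooth compactly supported density, mean $0$, variance $1$ and third moment $m_3>0$. The potential $V$ is even in $x^1$, so $\Pb(X^1(T)>0)\le\frac12$ by uniqueness in law.

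Put $\delta=h^{1/4}$, $z_k=Y_k^1/\delta^3$ and $p_k=\varphi(Y_k^2)$. Then
\[
z_{k+1}-z_k=\delta\xi^1_{k+1}+\delta^2p_kU'(z_k)+O(\delta^4),\qquad p_{k+1}-p_k=O(\delta^4).
\]
For $p\in[0,1]$ let $\mathcal L_p=\frac12\partial_z^2+pU'\partial_z$ and $I_\pm=\int_0^1e^{\pm2pU}dz$. Define $\chi_p(z)=I_-^{-1}\int_0^ze^{-2pU}$. Then $\mathcal L_p\chi_p=0$, and $\chi_p(z)-z$ is periodic. The invariant density of $\mathcal L_p$ on the circle is $e^{2pU}/I_+$. Integration by parts gives
\[
D(p):=\frac1{I_+}\int_0^1\chi_p'''e^{2pU}dz=\frac{4p^2}{I_+I_-}\int_0^1(U')^2dz\ge0,\qquad D(1)>0.
\]
The function $D(p)-\chi_p'''$ has mean zero for the invariant density. So two integrations give a periodic solution $g_p$ of $\mathcal L_pg_p=D(p)-\chi_p'''$, smooth in $(z,p)$.

Let $\Phi(z,p)=\chi_p(z)+\frac16m_3\delta g_p(z)$. By Taylor's formula, the conditional mean of the increment of $\Phi(z_k,p_k)$ equals
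\[
\delta^2\mathcal L_{p_k}\Phi+\tfrac16m_3\delta^3\partial_z^3\Phi+O(\delta^4)=\tfrac16m_3\delta^3D(p_k)+O(\delta^4).
\]
The increments themselves are $O(\delta)$. There are $\delta^{-4}$ steps per unit time, $p_k=1$ up to the time $L-1$, and $\delta\Phi=\zeta+O(\delta)$ at the time $t_1$. So $Y$ is pushed to the side $+$.

\medskip
\emph{Case (iii): aliasing.} Let $\omega=3\pi/2$ and
\[
\mathcal U(z)=U(z^1)\cos\omega z^2+U'(z^1)\sin\omega z^2,\qquad R(x)=\sum_ih_i^{5/4}\,\mathcal U(x/h_i).
\]
Put $\delta=h^{1/4}$, measure space and time in units of $h$, and write $p=\varphi(hz^2)$. Both processes then have standard Gaussian noise and the drift $(0,1)+\delta p\nabla\mathcal U(z)+O(h)$.

Let $\mathcal L=\frac12\Delta+\partial_2$, where $\Delta$ is now the Laplacian. For the chain set $\mathcal G=e^{\mathcal L}-1$ and $\mathcal S=e^{\mathcal L}$. For the diffusion set $\mathcal G=\mathcal L$ and $\mathcal S=1$. In both cases Fourier series give smooth periodic solutions of
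\[
-\mathcal G\chi_1=\partial_1\mathcal U,\qquad-\mathcal G\chi_2=\nabla\mathcal U\cdot\nabla\mathcal S\chi_1-D,
\]
where $D$ is the mean of $\nabla\mathcal U\cdot\nabla\mathcal S\chi_1$. Let $\Phi=z^1+\delta p\chi_1+\delta^2p^2\chi_2$. By Taylor's or It\^o's formula, the drift of $\Phi$ along the process equals
\[
\delta p(\partial_1\mathcal U+\mathcal G\chi_1)+\delta^2p^2(\nabla\mathcal U\cdot\nabla\mathcal S\chi_1+\mathcal G\chi_2)+O(\delta^3)=\delta^2p^2D+O(\delta^3).
\]
Its martingale part has bounded variance per unit time. The time $t_1$ corresponds to $t_1\delta^{-4}$ new units, and at that time $\delta^2\Phi=\zeta+O(\delta^3)$. So each process is pushed to the side given by the sign of its $D$, provided $D\ne0$.

Let $r(k)$ be the Fourier multiplier of $-\mathcal S\mathcal G^{-1}$. Then
\[
r(k)=\frac{e^{ik_2-|k|^2/2}}{1-e^{ik_2-|k|^2/2}}\ \text{ for the chain},\qquad r(k)=\frac1{|k|^2/2-ik_2}\ \text{ for the diffusion}.
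\]
The frequencies of $\mathcal U$ are $\pm(k_1,\omega)$ with $k_1\in2\pi\mathbb Z$, and $\widehat{\mathcal U}(k_1,\omega)=\frac12(1+k_1)\widehat U(k_1)$. Both $|\widehat U(k_1)|$ and $r(k_1,\omega)$ are even in $k_1$. By Parseval's identity,
\begin{align*}
D&=-\sum_k|k|^2k_1|\widehat{\mathcal U}(k)|^2\operatorname{Im}r(k)\\
&=-\sum_{k_1}(k_1^2+\omega^2)\,k_1^2\,|\widehat U(k_1)|^2\operatorname{Im}r(k_1,\omega).
\end{align*}
For the chain, $\operatorname{Im}r(k_1,\omega)$ has the sign of $\sin\omega=-1$. For the diffusion it has the sign of $\omega$. So $Y$ is pushed to the side $+$ and $X$ to the side $-$. Theorem \ref{thm:sharp} is proved.

\section{Appendix}

We return to the notation of \S\ref{sec:large}. The first lemma uses the representation of a density as a mixture of uniform ones, a device taken from \cite{BCG}.

\begin{lem}\label{lem:conv}
Let $\lambda_1,\dots,\lambda_i$ be probability measures with $\|\lambda_j*\delta_u-\lambda_j\|\le K'|u|$ for all $u$. Then their convolution $\lambda$ satisfies $\|\lambda*\delta_u-\lambda\|\le4K'|u|/\sqrt i$.
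\end{lem}

\begin{proof}
By mollification we may assume that the densities $f_j$ are smooth. Let $e=u/|u|$. Choose a uniform point under the graph of $f_j$. Consider the maximal segment through this point which is parallel to $e$ and lies under the graph. Let $L_j$ be its length, and $\zeta_j\in\R^d$ the projection of its midpoint. Then $\lambda_j$ is the law of $\zeta_j+L_j\upsilon_je$, where $\upsilon_j$ is uniform on $[-\frac12,\frac12]$ and independent of $(\zeta_j,L_j)$. The coarea formula on lines gives $\E L_j^{-1}=\frac12\|\partial_ef_j\|_{L^1}\le K'/2$.

Given all $(\zeta_j,L_j)$, the sum $\sum_jL_j\upsilon_j$ has a symmetric log-concave density with variance $s^2=\sum_jL_j^2/12$. Such a density is unimodal and bounded by $1/s$ \cite{He}. So a shift by $|u|$ changes it by at most $2|u|/s$ in $L^1$. It remains to use the power mean inequality $(\sum_jL_j^2)^{-1/2}\le i^{-3/2}\sum_jL_j^{-1}$ and take expectations.
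\end{proof}

From now on, $\gamma$ is an orbit from $y$, $m\le m_0$ and $p_j=\delta_yP^j$. Put
\[
z_*=\gamma_{m\tau},\qquad b_*=b(z_*),\qquad\varrho_j=\mu_{\gamma_{j\tau}}*\dots*\mu_{\gamma_{(m-1)\tau}},\qquad\varrho_m=\delta_0.
\]
Under Assumption \ref{as:B} we have $\|\mu_z-\mu_{z'}\|\le K\sqrt\tau|z-z'|^\beta$. By H\"older's inequality and the moment bounds, this implies
\begin{equation}\label{eq:mudiff}
\int|u|^k\,|\mu_z-\mu_{z'}|(du)\le C\tau^{(k+1-\ve)/2}(1+|z-z'|),\qquad k=1,2.
\end{equation}

\begin{lem}\label{lem:shift}
Under Assumption \ref{as:B}, $\|p_m*\delta_u-p_m\|\le C\omega_m(|u|+\sqrt\tau)$ for all $u$.
\end{lem}

\begin{proof}
The case $m=0$ is trivial. For $m\ge1$, telescoping $p_j*\varrho_j$ gives
\[
p_m=\delta_y*\varrho_0+\sum_{j<m}\int p_j(dz)\;\delta_z*(\mu_z-\mu_{\gamma_{j\tau}})*\varrho_{j+1}.
\]
We convolve this with $\delta_u-\delta_0$. By Lemma \ref{lem:conv} with $K'=K/\sqrt\tau$, the first term contributes at most $C|u|/\sqrt{m\tau}$.

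Let $i=m-1-j$ be the number of factors in $\varrho_{j+1}$. By Lemma \ref{lem:orbit}, $\int|z-\gamma_{j\tau}|\,p_j(dz)\le C$. So the terms with $i\le1$ contribute at most $C\sqrt\tau$. For $i\ge2$, split $\varrho_{j+1}$ into two halves and apply Lemma \ref{lem:conv} to each:
\[
\|\varrho_{j+1}*(\delta_u-\delta_0)*(\delta_{u'}-\delta_0)\|\le C|u||u'|/(i\tau).
\]
Integrate in $u'$ against $\mu_z-\mu_{\gamma_{j\tau}}$, which has total mass zero. By \eqref{eq:mudiff}, the $j$-th term contributes at most $C|u|\tau^{-\ve/2}/i$. The sum over $i\le n$ is at most $C|u|\tau^{-\ve}$.
\end{proof}

Fix a smooth cutoff $\chi$ which is supported in $B_\rho(0)$ and equals $1$ on $B_{\rho/2}(0)$. For $v$ as in Lemma \ref{lem:local} put
\[
w=\chi(\cdot-z_*)\,(v-v(z_*)),\qquad\text{so that}\quad\|w\|_{C^{2+\beta}}\le CN_v(z_*).
\]
We call a quantity \emph{negligible} if it is $O(\tau^q)$ for every $q$. Since $m\tau\le\tau^\ve$, Lemma \ref{lem:orbit} shows that $\Pb(\max_{j\le m}|y_j-\gamma_{j\tau}|\ge\rho/8)$ is negligible. So is the probability that either process moves by $\rho/4$ within the time $\tau$. We write
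\[
\eta_t=tb_*+\sigma(z_*)W_t,\qquad S_tg(z)=\E g(z+\eta_t).
\]

\begin{proof}[Proof of Lemma \ref{lem:local}(b)]
Replacing $v$ by $w$ causes a negligible error. So it suffices to show that $|p_m((P-Q_\tau)w)|\le C\tau^{3/2}\omega_m$ whenever $w$ is supported in $B_1(z_*)$ and $\|w\|_{C^2}\le1$.

We first freeze both steps at $z_*$. By Taylor's formula and \eqref{eq:mudiff},
\[
Pw(z)=\int w(z+u)\,\mu_{z_*}(du)+\tau\nabla w(z)\cdot(b(z)-b_*)+O\big(\tau^{3/2-\ve}(1+|z-z_*|)\big).
\]
For the diffusion started from $z$, \eqref{eq:coef} gives $\|x_\tau-z-\eta_\tau\|_2\le C\tau(1+|z-z_*|)$. We also have
\[
|w(z+u)-w(z+u')-\nabla w(z)\cdot(u-u')|\le C(|u|+|u'|)|u-u'|.
\]
Therefore
\[
Q_\tau w(z)=S_\tau w(z)+\nabla w(z)\cdot\int_0^\tau(Q_tb(z)-b_*)\,dt+O\big(\tau^{3/2}(1+|z-z_*|)\big).
\]

Next, $|\nabla^kS_rb|\le Cr^{(\beta-k)/2}$ for $k=1,2$. It\^o's formula for $S_{t-r}b(x_r)$ shows that, for $z\in B_1(z_*)$ and $t\le\tau$,
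\[
|Q_tb(z)-S_tb(z)|\le C\int_0^t\big(r^{(\beta-1)/2}+\sqrt\tau\,r^{\beta/2-1}\big)dr\le C\sqrt\tau.
\]
Altogether,
\begin{equation}\label{eq:bmain}
p_m((P-Q_\tau)w)=\int H_1\,d\mu_{z_*}-\E H_1(\eta_\tau)-\int_0^\tau\E H_2(\eta_t)\,dt+O(\tau^{3/2-\ve}),
\end{equation}
where
\[
H_1(u)=\int w(z+u)\,p_m(dz),\qquad H_2(u)=\int\nabla w(z)\cdot(b(z+u)-b(z))\,p_m(dz).
\]

By Lemma \ref{lem:shift}, $|\nabla^2H_1(u)-\nabla^2H_1(0)|\le C\omega_m(|u|+\sqrt\tau)$. The measure $\mu_{z_*}$ and the law of $\eta_\tau$ have the same first two moments. So the first two terms in \eqref{eq:bmain} together are $O(\tau^{3/2}\omega_m)$.

The function $g=\nabla w\cdot(b-b_*)$ is bounded by $C$, and the integrand of $H_2$ equals
\[
g(z+u)-g(z)+(\nabla w(z)-\nabla w(z+u))\cdot(b(z+u)-b_*).
\]
So $|H_2(u)|\le C\omega_m(|u|+\sqrt\tau)+C|u|(1+|u|)$, again by Lemma \ref{lem:shift}. Hence the third term in \eqref{eq:bmain} is $O(\tau^{3/2}\omega_m)$ as well.
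\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}(c)]
We begin with the second, crude, bound. The function $Q_\tau v-v$ is $O(\sqrt\tau)$ and is bounded in $C^2$, so its gradient is $O(\tau^{1/4})$. The H\"older seminorm of $b-\bar b$ is bounded. With part (a) and \eqref{eq:bbar} we get
\[
|(P\Theta-\Theta Q_\tau)v|\le C\tau\,(\tau^{\beta/2}+\tau^{1/4-\beta/2})\le C\tau^{13/12}.
\]

For the main bound let $m=m_0$. Write $\cB^s$ for the Besov space $B^s_{1,\infty}(\R^d)$, and $\la f,g\ra=\int f\cdot g$. Finite measures belong to $\cB^0$. We use three standard consequences of the Littlewood--Paley decomposition \cite{BCD}.
\begin{itemize}
\item[(B1)] For $s=\beta$ and $s=1+\beta$ we have $\|fg\|_{\cB^s}\le C\|f\|_{\cB^s}\|g\|_{C^s}$.
\item[(B2)] If $s$, $s'$ and $s+s'$ are positive non-integers, then the $C^{s+s'}$ norm of $u\mapsto\la f,g(\cdot+u)\ra$ is at most $C\|f\|_{\cB^s}\|g\|_{C^{s'}}$.
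\item[(B3)] If $t\le1$ and $\|\nabla^k\varrho\|_{L^1}\le C_kt^{-k/2}$ for all $k\ge0$, then $\|\varrho*f\|_{\cB^{s+s'}}\le Ct^{-s'/2}\|f\|_{\cB^s}$ for $s\in\R$ and $s'\ge0$.
\end{itemize}

\emph{Step 1. Regularity of the law.} Let $b_j=\chi(\cdot-\gamma_{j\tau})(b-b(\gamma_{j\tau}))$, so that $\|b_j\|_{C^\beta}\le C$. Let $\tilde p_j$ be the law after $j$ steps of the chain which starts from $y$ and uses the drift $b(\gamma_{i\tau})+b_i$ at step $i$. Then $\|\tilde p_m-p_m\|$ is negligible.

By Taylor's formula, the image of $\tilde p_j$ under $z\mapsto z+\tau b_j(z)$ is $\tilde p_j-\tau\operatorname{div}(b_j\tilde p_j)+\tau^2\nabla^2:r_j$, where $r_j$ is a matrix-valued measure with $\|r_j\|\le C$. Hence
\begin{equation}\label{eq:duh}
\tilde p_m=\delta_y*\varrho_0+\sum_{j<m}\varrho_j*\big(-\tau\operatorname{div}(b_j\tilde p_j)+\tau^2\nabla^2:r_j\big).
\end{equation}
The measure $\varrho_j$ satisfies the hypothesis of (B3) with $t=(m-j)\tau$. Indeed, if $m-j\ge k$, we split it into $k$ groups and use Lemma \ref{lem:conv}. Otherwise we put all derivatives on one factor.

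Treating $b_j\tilde p_j$ as a finite measure, we first get
\[
\|\tilde p_m\|_{\cB^\beta}\le C(m\tau)^{-\beta/2}+C\sum_{i=1}^m\big(\tau(i\tau)^{-(1+\beta)/2}+\tau^2(i\tau)^{-1-\beta/2}\big)\le C(m\tau)^{-\beta/2}.
\]
The same bound holds with any $j\in[1,m]$ in place of $m$. Inserting it into \eqref{eq:duh} and using (B1), we obtain
\begin{align*}
\|\tilde p_m\|_{\cB^{1+\beta}}&\le C(m\tau)^{-(1+\beta)/2}+C\sum_{j=1}^{m-1}\frac{(j\tau)^{-\beta/2}}{m-j}+C\sum_{i=1}^m\tau^2(i\tau)^{-(3+\beta)/2}\\
&\le C\tau^{-\ve}.
\end{align*}
The divergence term with $j=0$ is included in the first term on the right.

\emph{Step 2. Localization.} Let $p=\chi(4(\cdot-z_*))\,\tilde p_m$. This density is supported in $B_{\rho/4}(z_*)$, satisfies $\|p\|_{\cB^{1+\beta}}\le C\tau^{-\ve}$, and $\|p-p_m\|$ is negligible.

Let $\tilde P$ and $\tilde Q_t$ correspond to the drift $b_*+b_m$, and put $w_t=\tilde Q_tw$. We have Duhamel's formula
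\begin{equation}\label{eq:duh2}
w_t=S_tw+\int_0^tS_r(b_m\cdot\nabla w_{t-r})\,dr.
\end{equation}
Together with $\|S_rg\|_{C^{1+\beta}}\le Cr^{-1/2}\|g\|_{C^\beta}$, it gives $\|w_t\|_{C^{1+\beta}}\le C\|w\|_{C^{1+\beta}}$ for $t\le\tau$.

Let $e=b_*-\bar b$, so that $b-\bar b=b_m+e$ on $B_{\rho/2}(z_*)$. On $B_{\rho/4}(z_*)$, the function $(P\Theta-\Theta Q_\tau)v$ differs negligibly from
\[
\mathcal E=\tilde Pw-w_\tau+\tfrac\tau2\big[\tilde P((b_m+e)\cdot\nabla w)-(b_m+e)\cdot\nabla w_\tau\big].
\]
For the last term this follows by interpolation, since on that ball $Q_\tau v-v(z_*)-w_\tau$ is negligible and is bounded in $C^{1+\beta}$.

We now normalize $\|p\|_{\cB^{1+\beta}}=\|w\|_{C^{2+\beta}}=1$ and put $\vartheta=\tau^{1/2+\beta}$. It suffices to prove that $\la p,\mathcal E\ra=O(\tau\vartheta)$.

\emph{Step 3. Expansions.} Let $\hat Sg(z)=\E g(z+\tau b_*+\sqrt\tau\xi)$. Then $\tilde Pg(z)=(\hat Sg)(z+\tau b_m(z))$, so
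\begin{equation}\label{eq:F0}
\tilde Pg=\hat Sg+\tau b_m\cdot\nabla\hat Sg+O(\tau^2\|\nabla^2\hat Sg\|_\infty).
\end{equation}
Write $\partial_*=b_*\cdot\nabla$. Let $f$ and $g$ be bounded in $\cB^s$ and $C^{s'}$, respectively, and let $t\le\tau$. From (B2) and $|tb_*|\le C\sqrt\tau$ we get
\begin{align}
\la f,S_tg\ra&=\la f,g\ra+t\la f,\partial_*g\ra+O(\vartheta)&&\text{if }s+s'=1+2\beta,\label{eq:F1}\\
\la f,\nabla S_tg\ra&=O(1)&&\text{if }s+s'=1+2\beta,\label{eq:F2}\\
\la f,\nabla S_tg\ra&=O(t^{\beta-1/2})&&\text{if }s=s'=\beta.\label{eq:F3}
\end{align}
The first is a Taylor expansion of the function in (B2). For the last one, put the gradient on the convolution kernel and use that this gradient has integral zero. The same statements hold for $\hat S$, with $t=\tau$. By \eqref{eq:duh2}, \eqref{eq:F1} and \eqref{eq:F3}, for $f$ bounded in $\cB^\beta$,
\begin{equation}\label{eq:F4}
\la f,\nabla w_t\ra=\la f,\nabla w\ra+t\la f,\partial_*\nabla w\ra+O(\vartheta).
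\end{equation}

\emph{Step 4. Cancellation.} Let $g=b_m\cdot\nabla w$, which is bounded in $C^\beta$, and put
\[
I_0=\la p,g\ra,\qquad I_1=\la p,\partial_*g\ra,\qquad I_2=\la pb_m,\partial_*\nabla w\ra.
\]
By Assumption \ref{as:C}, the kernels of $\hat S$ and $S_\tau$ have the same moments up to order three. So (B2) with $s+s'=3+2\beta$ gives $\la p,\hat Sw-S_\tau w\ra=O(\tau\vartheta)$. Then \eqref{eq:F0} and \eqref{eq:F1} yield
\[
\la p,\tilde Pw-S_\tau w\ra=\tau I_0+\tau^2I_2+O(\tau\vartheta).
\]
Let $S_r^*$ be the adjoint of $S_r$, and note that $\|S_r^*p-p\|_{L^1}\le C\sqrt\tau$. By \eqref{eq:duh2}, \eqref{eq:F4} and \eqref{eq:F1},
\begin{align*}
\la p,w_\tau-S_\tau w\ra&=\int_0^\tau\la b_mS_r^*p,\nabla w_{\tau-r}\ra\,dr\\
&=\int_0^\tau\big(I_0+rI_1+(\tau-r)I_2+O(\vartheta)\big)\,dr.
\end{align*}
Subtracting, we find
\[
\la p,\tilde Pw-w_\tau\ra=\tfrac{\tau^2}2(I_2-I_1)+O(\tau\vartheta).
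\]

On the other hand, $\|\nabla^2\hat Sg\|_\infty\le C\tau^{\beta/2-1}$. So \eqref{eq:F0}, \eqref{eq:F1} and \eqref{eq:F3} give $\la p,\tilde Pg\ra=I_0+\tau I_1+O(\vartheta)$. By \eqref{eq:F4}, $\la pb_m,\nabla w_\tau\ra=I_0+\tau I_2+O(\vartheta)$. Thus the terms with $b_m$ in the bracket of $\mathcal E$ contribute
\[
\tfrac{\tau^2}2(I_1-I_2)+O(\tau\vartheta),
\]
and the main terms cancel.

It remains to treat the terms with $e$. By \eqref{eq:bbar}, $\|pe\|_{\cB^{1+\beta}}\le C\tau^{-\beta/2}$, and on the support of $p$ we have $\tilde P(e\cdot\nabla w)=e\cdot\hat S\nabla w+O(\tau^{1-\beta/2})$. Further,
\[
\la pe,\hat S\nabla w-S_\tau\nabla w\ra=O(\tau^{1-\beta/2}),\qquad\la pe,S_\tau\nabla w-\nabla w_\tau\ra=O(\tau^{1-\beta/2}).
\]
The first estimate follows from (B2) with $s+s'=2+2\beta$, and the second from \eqref{eq:duh2} and \eqref{eq:F2}. Since $\beta\le1/3$, we have $\tau^{1-\beta/2}\le\vartheta$. Hence $\la p,\mathcal E\ra=O(\tau\vartheta)$, and Lemma \ref{lem:local} is proved.
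\end{proof}

\end{document}
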